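\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{blanktheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\cpct}{Cap}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diverg}{div}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\CC}{\mathcal{C}_{\mathbb{C}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\imd}{\mathrm{Im}\,\partial}
\newcommand{\eps}{\varepsilon}

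\begin{document}

\title[Winding numbers and Hodge theory for Dirichlet forms]{Winding numbers, Betti numbers, and the range of the Hodge theorem for local Dirichlet forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $L^2$ differential $1$-forms associated with strongly local regular Dirichlet forms on compact spaces. For topologically one-dimensional spaces, Hinz and Teplyaev proved a Hodge theorem and related harmonic forms to \v{C}ech cohomology, assuming that certain locally constant functions are dense. We show that their Hodge theorem holds without this assumption whenever the spectral dimension is less than two, and on all one-dimensional generalized Sierpinski carpets. We also show that it can fail in spectral dimension two, even under Gaussian heat kernel bounds: on the carpets of Mackay, Tyson and Wildrick it holds if and only if an explicit series diverges. From the cohomological statement we remove the assumption altogether and obtain an equality. The dimension of the space of harmonic $1$-forms is the first Betti number that remains after sets of arbitrarily small capacity are deleted. Finally, we prove the conjecture that locally compact resistance spaces have topological dimension at most one.

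\tableofcontents
\end{abstract}
\maketitle

\section{Introduction}

This article is about the Hodge theory of square integrable $1$-forms on a compact metric space $X$ with a strongly local regular Dirichlet form $(\E,\F)$. The construction of Cipriani and Sauvageot \cite{CS} provides a Hilbert space $\HH$ of $1$-forms and a derivation $\partial:\F\to\HH$ with $\|\partial f\|^2=\E(f)$. If there is a spectral gap, then the space $\imd$ of exact forms is closed and
\[\HH=\imd\oplus\HH^1(X).\]
As in \cite{HT}, the elements of $\HH^1(X)$ are called harmonic $1$-forms. They were described for the Sierpinski gasket in \cite{CGIS} and for finitely ramified fractals in \cite{IRT}. For complexes of higher order see \cite{HKo}.

The model case is a finite metric graph. There every $1$-form is locally exact, every element of $\HH^1(X)$ is locally the derivative of a harmonic function, and $\dim\HH^1(X)$ is the number of independent cycles. Hinz and Teplyaev \cite{HT} extended this picture to topologically one-dimensional spaces. Their Hodge theorem \cite[Theorem 4.2]{HT} asserts the following property.
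\begin{itemize}
\item[(H)] \emph{The locally exact $1$-forms are dense in $\HH$, and the locally harmonic $1$-forms are dense in $\HH^1(X)$.}
\end{itemize}
They deduced that $\HH^1(X)\neq0$ implies $\check H^1(X)\neq0$, and gave a converse under a capacity condition \cite[Theorems 5.1 and 5.2]{HT}. All of this is conditional on \cite[Assumption 4.1]{HT}. It requires a base of open sets $V$, closed under finite unions, such that for each $V$ the functions locally constant near $\partial V$ are dense in energy. In \cite{HT18} they used such functions on Sierpinski carpets of positive area whose holes are not too small, and showed that the curl is not closable there. To our knowledge it has not been decided whether the assumption is needed.

We decide this question. Let $(P_t)_{t>0}$ be the semigroup of $(\E,\F)$, and let $b(K)$ be the dimension of the first real \v{C}ech cohomology of a compact set $K$. Our positive result, Theorem \ref{T:hodge}, reads as follows.

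\begin{blanktheorem}
Property \emph{(H)} holds in each of the following cases.
\begin{enumerate}
\item[(a)] At most countably many points have capacity zero. This covers all resistance forms and all semigroups with $\|P_t\|_{1\to\infty}=O(t^{-d_S/2})$ as $t\to0$ for some $d_S<2$.
\item[(b)] $\|P_t\|_{1\to\infty}=o(1/t)$, there is a core of H\"older functions, and the measure of balls has a polynomial lower bound.
\item[(c)] $\dim X\le1$ and $b(X)<\infty$.
\item[(d)] Volume doubling, a Poincar\'e inequality and a capacity upper bound hold, and $X$ is one-dimensional with linear control. This covers all topologically one-dimensional generalized Sierpinski carpets.
\end{enumerate}
\end{blanktheorem}

In (a) and (b) nothing is assumed about the topology: $\dim X\le 1$ is part of the conclusion. One would like (H) to hold on every one-dimensional space. This is false, and $o(1/t)$ cannot be replaced by $O(1/t)$. Let $S_{\mathbf a}$, $\mathbf a=(a_n)_n\in\ell^2$, be the carpets of Mackay, Tyson and Wildrick \cite{MTW}, with the Dirichlet integral. They are topologically one-dimensional and have Gaussian heat kernels with $d_S=2$. The next statement is Theorem \ref{T:carpet}.

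\begin{blanktheorem}
Property \emph{(H)} holds on $S_{\mathbf a}$ if and only if
\[\sum_{n}\frac{1}{(a_1\cdots a_{n-1})^2\log(1/a_n)}=\infty.\]
The curl is closable on $S_{\mathbf a}$ if and only if this series converges.
\end{blanktheorem}

In \cite[Theorem 2.1]{HT18} non-closability was obtained when $a_1\cdots a_{n-1}/a_n\to0$, a condition that makes the terms of the series tend to infinity.

For the link with cohomology the assumption turns out to be unnecessary, and there is an exact formula. Theorem \ref{T:betti} gives it for all compact spaces. In dimension one it takes the following form.

\begin{blanktheorem}
If $\dim X\le1$, then
\[\dim\HH^1(X)=\lim_{\eps\to0}\ \min\{b(K):K\subset X\text{ closed},\ \cpct(X\setminus K)<\eps\}.\]
In particular $\dim \HH^1(X)\le b(X)$.
\end{blanktheorem}

Finally, it is conjectured in \cite[Remark 8.1]{HT} that a regular resistance form always lives on a space that is one-dimensional in the resistance metric. We understand regularity, as usual, to refer to locally compact spaces. Theorem \ref{T:resistance} proves the conjecture, for non-local forms as well.

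\begin{blanktheorem}
For any resistance form, a locally compact or $\sigma$-compact state space has topological dimension at most one in the resistance metric.
\end{blanktheorem}

The main tool is a winding number. We map $X$ to the plane by a pair of finite energy functions, and integrate a harmonic form against the pullback of the angle form around a point $y$. These numbers determine the harmonic form. For almost every $y$ the fibre over $y$ has capacity zero, and this allows us to compute them from the topology of $X$.

Several ingredients have precedents. Planar images of energy measures are combined with logarithmic cut-offs in the bounds on the martingale dimension by Hino \cite{Hino} and by Chen and Murugan \cite{CM}. Our winding numbers play the role of the Cauchy transform in the theorem of Hartogs and Rosenthal \cite{HR}. The obstruction we find in the plane is the one in Havin's theorem on rational approximation in $L^2$, see \cite{Havin,Fuglede}, and the terms of the above series are the capacity densities familiar from perforated domains \cite{CiM}.

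\begin{remark}
Conditions (a)--(d) are alternatives to \cite[Assumption 4.1]{HT}; we do not claim that it implies one of them. Proposition \ref{P:criterion} is a necessary and sufficient condition for (H) on an arbitrary space, but it is of an analytic nature. We have a geometric characterization only for the Dirichlet integral on planar sets.
\end{remark}

Section \ref{S:setup} fixes the setting and Section \ref{S:winding} develops the winding numbers. The positive results on (H) are proved in Section \ref{S:hodge} and the negative ones in Section \ref{S:planar}. Section \ref{S:cech} treats \v{C}ech cohomology and Section \ref{S:resistance} resistance forms. The letters $c$ and $C$ denote positive constants that may change from line to line.

\section{Setup and preliminaries}\label{S:setup}

Here we state our hypotheses and collect the standard facts that we use.

Let $X$ be a compact metric space, $m$ a finite Radon measure with full support, and $(\E,\F)$ a symmetric strongly local regular Dirichlet form on $L_2(X,m)$. Put $\E_1(u)=\E(u)+\|u\|_2^2$, $\C=\F\cap C(X)$ and $\CC=\C+i\C$. The algebra $\C$ contains the constants, and partitions of unity subordinate to any finite open cover. We keep two standing hypotheses of \cite{HT}.

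\begin{assumption}\label{A:standing}
There is a spectral gap, that is, $\|u-u_X\|_2^2\le C\E(u)$ for all $u\in\F$, where $u_X$ is the mean of $u$. Each $P_t$ has an integral kernel with respect to $m$.
\end{assumption}

The kernels are needed only in Lemma \ref{L:flat}. The spectral gap implies
\begin{equation}\label{E:half}
\E_1(u)\le C\E(u)\quad\text{whenever } m(u=0)\ge m(X)/2,
\end{equation}
because then $u_X^2\,m(X)\le2\|u-u_X\|_2^2$.

For potential theory we refer to \cite[Chapter 2]{FOT}. Sets of zero $\E_1$-capacity are called \emph{polar}, and elements of $\F$ are always represented by quasi-continuous Borel functions. If $u\ge1$ q.e.\ on $A$, then $\cpct(A)\le\E_1(u)$. An open set $O$ has an equilibrium potential $e\in\F$ with $0\le e\le1$, $e=1$ q.e.\ on $O$ and $\E_1(e)=\cpct(O)$. Sequences that converge in $\F$ have subsequences that converge q.e. If a finite measure $\sigma$ charges no polar set, then by a Borel--Cantelli argument
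\begin{equation}\label{E:uniform}
\sigma(A)\to0\quad\text{as }\cpct(A)\to0.
\end{equation}

Let $\Gamma(u)$ be the energy measure of $u\in\F$, with total mass $\E(u)$. Fix a finite measure $\nu$ that charges no polar set and satisfies $\Gamma(u)\ll\nu$ for all $u$. A convergent weighted sum of the energy measures of a dense sequence will do. Then $\HH$ is the space of $\nu$-square integrable sections of a measurable field of Hilbert spaces \cite[Section 2]{HRT}. We write $\omega\cdot\eta$ and $|\omega|$ for the fibrewise product and norm, so that
\[\langle\omega,\eta\rangle=\int\omega\cdot\eta\,d\nu,\qquad \Gamma(u)=|\partial u|^2\nu.\]
Identities between sections are understood $\nu$-a.e. The derivation $\partial$ is local and obeys the Leibniz rule and the $C^1$ chain rule \cite[Section 3.2]{FOT}. A \emph{core} is a subspace of $\C$ that is dense in $C(X)$ and in $\F$. The forms $f\partial g$ with $f,g$ in any given core span a dense subspace of $\HH$.

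\begin{definition}
A form $\omega\in\HH$ is \emph{locally exact} if there are a finite open cover $\{U_i\}$ of $X$ and functions $f_i\in\F$ with $\omega=\partial f_i$ on $U_i$. It is \emph{locally harmonic} if in addition $\E(f_i,\varphi)=0$ for all $\varphi\in\C$ with support in $U_i$. The closures of these two spaces of forms are denoted by $\HH_{loc}$ and $\HH^1_{loc}$.
\end{definition}

\begin{remark}
In \cite{HT} the $f_i$ are taken to be bounded. For local exactness this will not matter: our density results use only continuous $f_i$, and our counterexamples allow all $f_i\in\F$. For local harmonicity the two conventions agree whenever harmonic functions are locally bounded. This is so for resistance forms, in the situation of Corollary \ref{C:ultra}, and under two-sided Gaussian or sub-Gaussian heat kernel estimates.
\end{remark}

The two halves of (H) are equivalent, by the following lemma.

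\begin{lemma}\label{L:split}
The space of locally exact forms is the orthogonal sum of $\imd$ and the space of locally harmonic forms. Hence $\HH_{loc}=\imd\oplus\HH^1_{loc}$.
\end{lemma}

\begin{proof}
Let $\omega=\partial f_i$ on $U_i$. For $\varphi\in\C$ supported in $U_i$ we have $\langle\omega,\partial\varphi\rangle=\E(f_i,\varphi)$, and such functions span $\C$. So $\omega$ is locally harmonic if and only if it lies in $\HH^1(X)$. The projection of $\omega$ onto $\HH^1(X)$ differs from $\omega$ by an exact form and is therefore locally exact.
\end{proof}

For closed $L\subset X$ let $\check H^1(L)$ be the first \v{C}ech cohomology with real coefficients. A continuous function $F$ with values in $\mathbb C\setminus\{0\}$ on $L$ has a class $[F]\in\check H^1(L)$, represented by the differences of local branches of $\arg F$. We need three classical facts, see \cite[Chapters VI and VIII]{HW}. The first expresses that $\check H^1(L)=[L,S^1]\otimes\R$.
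\begin{enumerate}
\item[(T1)] The classes $[F]$ span $\check H^1(L)$. Every real relation $\sum t_j[F_j]=0$ is a linear combination of integer relations $\sum k_j[F_j]=0$ for which $\prod F_j^{k_j}$ has a continuous logarithm on $L$.
\item[(T2)] If $\dim X\le1$ and $L\subset K\subset X$ are closed, then maps $L\to S^1$ extend to $K$. Hence the restriction $\check H^1(K)\to\check H^1(L)$ is onto.
\item[(T3)] A compact metric space $K$ with $\dim K\ge2$ admits a map to the square with a stable value. Hence $\dim K\le1$ if the maps with image of area zero are dense in $C(K,\mathbb C)$.
\end{enumerate}
The class $[F]$ is unchanged by small uniform perturbations, so in (T1) we may take $F\in\CC$.

\section{Planar maps and winding numbers}\label{S:winding}

In this section we attach winding numbers to harmonic $1$-forms. We show that they determine the form and that they respect cohomological relations on large closed sets.

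For $F=f+ig\in\CC$ put $|\partial F|^2=|\partial f|^2+|\partial g|^2$ and define the \emph{angle form}
\[\alpha_F=\frac{f\partial g-g\partial f}{|F|^2}\quad\text{on }\{F\ne0\},\qquad \alpha_F=0\quad\text{on }\{F=0\}.\]
It satisfies $|\alpha_F|\le|\partial F|/|F|$ and need not belong to $\HH$. Near a point where $F\neq0$, a continuous branch of $\arg F$ agrees with some $\theta\in\C$, and $\partial\theta=\alpha_F$ there. So $\alpha_F$ is locally exact if $F$ has no zeros. Let $\HH_0\subset\HH_{loc}$ be the closed span of $\imd$ and of the forms $\alpha_F$ with $F$ zero-free.

Fix $\zeta\in C^1(\mathbb C)$ with $0\le\zeta\le1$, $\zeta(z)=1$ for $|z|\le1$ and $\zeta(z)=0$ for $|z|\ge2$. Statements about almost every $y\in\mathbb C$ refer to area.

\begin{lemma}\label{L:fibres}
Let $F\in\CC$ and $u_{y,r}=\zeta((F-y)/r)$. For almost every $y$ we have $\sup_{r>0}\E(u_{y,r})<\infty$, and the fibre $\{F=y\}$ is polar and $m$-null.
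\end{lemma}

\begin{proof}
Let $\mu$ be the image of $|\partial F|^2\nu$ under $F$. By Lebesgue's differentiation theorem for finite measures, $\sup_r r^{-2}\mu(B(y,r))<\infty$ for almost every $y$. The chain rule gives $\E(u_{y,r})\le Cr^{-2}\mu(B(y,2r))$, which proves the first claim. All but countably many fibres are $m$-null. Let $y$ have both properties. The forms $\partial u_{y,2^{-k}}$ are carried by disjoint sets, so the average of the functions $u_{y,2^{-k}}$ over $N<k\le2N$ has energy $O(1/N)$. This average equals one near the fibre and tends to zero in $L_2(X,m)$ as $N\to\infty$.
\end{proof}

\begin{definition}
Let $v\in\HH^1(X)$. We call $F\in\CC$ \emph{admissible for $v$} if $\{F=0\}$ is polar and $\int|v||\alpha_F|\,d\nu<\infty$. The \emph{winding number} is then
\[w_v(F)=\frac1{2\pi}\int v\cdot\alpha_F\,d\nu.\]
\end{definition}

\begin{lemma}\label{L:formula}
Let $v\in\HH^1(X)$ and $F=f+ig\in\CC$. Then $F-y$ is admissible for $v$ for almost every $y$. If $D\supset F(X)$ is an open disc centered at the origin, then
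\begin{equation}\label{E:formula}
\langle v,f\partial g\rangle=\int_Dw_v(F-y)\,dy.
\end{equation}
In particular $v=0$ if $w_v(F)=0$ for all $F$ admissible for $v$.
\end{lemma}

\begin{proof}
For every such disc, $\int_D|z-y|^{-1}dy$ is bounded in $z$, so $\int_D\int|v||\alpha_{F-y}|\,d\nu\,dy<\infty$. Together with Lemma \ref{L:fibres} this gives admissibility. For $z\in D$ we have $\int_D(z-y)|z-y|^{-2}dy=\pi z$. By Fubini's theorem the right hand side of \eqref{E:formula} therefore equals $\frac12\langle v,f\partial g-g\partial f\rangle$. It remains to add $\frac12\langle v,\partial(fg)\rangle=0$.
\end{proof}

\begin{corollary}\label{C:null}
If $F=f+ig\in\CC$ and $F(X)$ has area zero, then $f\partial g\in\HH_0$. If this is the case for all $f,g$ in a core, then $\HH_0=\HH$ and $\dim X\le1$.
\end{corollary}

\begin{proof}
If $v\perp\HH_0$, then $v\in\HH^1(X)$ and $w_v(F-y)=0$ for $y\notin F(X)$. Apply \eqref{E:formula}. The statement about the dimension is (T3).
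\end{proof}

The same formula characterizes (H) in general. It suffices to approximate single angle forms, in a norm that tolerates large errors near the fibre.

\begin{proposition}\label{P:criterion}
Let $0<p<2$. Property \emph{(H)} holds if and only if for every $F\in\CC$ and almost every $y$,
\[\inf\Big\{\int|F-y|^p\,|\alpha_{F-y}-\eta|^2\,d\nu:\ \eta\text{ locally exact}\Big\}=0.\]
\end{proposition}

\begin{proof}
By Fubini's theorem $\int|F-y|^p|\alpha_{F-y}|^2d\nu<\infty$ for almost every $y$. For such $y$ the forms $\alpha_{F-y}\one_{\{|F-y|>r\}}\in\HH$ tend to $\alpha_{F-y}$ in the weighted norm as $r\to0$. The weight is bounded, so (H) implies the condition. Conversely, assume the condition and let $v\perp\HH_{loc}$. For almost every $y$ we have $\int|F-y|^{-p}|v|^2d\nu<\infty$, and $2\pi w_v(F-y)=\int v\cdot(\alpha_{F-y}-\eta)\,d\nu$ for all locally exact $\eta$. The Cauchy--Schwarz inequality gives $w_v(F-y)=0$, and $v=0$ by \eqref{E:formula}.
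\end{proof}

The next proposition is the main technical step of the paper. The branches of the argument that occur in its proof have no uniform bound, and the spectral gap is used to control them in capacity.

\begin{proposition}\label{P:relations}
Let $v\in\HH^1(X)$ and let $F_0,\dots,F_N$ be admissible for $v$. Let $L_n$ be closed sets on which no $F_j$ has a zero, with $\cpct(X\setminus L_n)\to0$. Suppose that $t^n\to t$ in $\R^{N+1}$ and
\[\sum_jt^n_j[F_j]=0\quad\text{in }\check H^1(L_n)\text{ for every }n.\]
Then $\sum_jt_jw_v(F_j)=0$.
\end{proposition}

\begin{proof}
Put $\eta_n=\sum_jt^n_j\alpha_{F_j}$. We first find $\theta_n\in\C$ with
\begin{equation}\label{E:branch}
\partial\theta_n=\eta_n\quad\text{on }L_n.
\end{equation}
By (T1) and linearity it is enough to do this for an integer relation for which $\prod F_j^{k_j}$ has a continuous logarithm on $L_n$. The logarithm extends to a neighborhood of $L_n$. Its imaginary part agrees locally with functions in $\C$ whose derivative is $\sum k_j\alpha_{F_j}$. A partition of unity now gives \eqref{E:branch}. Subtracting a constant, we arrange that $0$ is a median of $\theta_n$ with respect to $m$.

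Let $\eps_n=\cpct(X\setminus L_n)$, let $e_n$ be the equilibrium potential of $X\setminus L_n$, and put $\chi_n=1-e_n$. Then $\chi_n=0$ q.e.\ outside $L_n$ and $\E(\chi_n)\le\eps_n$. Let $G=\sup_{n,j}|t_j^n|\cdot\sum_j|\alpha_{F_j}|$, so that $|\eta_n|\le G$. The $|F_j|$ are bounded below on $L_k$, so $\chi_kG\in L_2(X,\nu)$ for every $k$. We claim that
\begin{equation}\label{E:tight}
\lim_{M\to\infty}\limsup_{n\to\infty}\ \cpct(|\theta_n|\ge M)=0.
\end{equation}
Take $\tau\in C^1(\R)$ with $0\le\tau\le1$, $\tau=0$ on $(-\infty,0]$ and $\tau=1$ on $[1,\infty)$, and consider $u=\chi_k\chi_n\tau(\pm\theta_n/M)$. By \eqref{E:branch},
\[|\partial u|\le|\partial\chi_k|+|\partial\chi_n|+CM^{-1}\chi_kG.\]
The function $u$ vanishes on a set of measure at least $m(X)/2$, so \eqref{E:half} applies. Moreover $u+e_k+e_n\ge1$ on $\{\pm\theta_n\ge M\}$. Hence
\[\cpct(\pm\theta_n\ge M)\le\E_1(u+e_k+e_n)\le C\Big(\eps_k+\eps_n+M^{-2}\int\chi_k^2G^2d\nu\Big).\]
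Letting $n$, then $M$ and finally $k$ tend to infinity proves \eqref{E:tight}.

Now take a bounded $T\in C^1(\R)$ with $0\le T'\le1$ and $T(s)=s$ for $|s|\le1$. Since $v$ is orthogonal to the derivative of $\chi_nMT(\theta_n/M)$,
\[\int\chi_nT'(\theta_n/M)\,v\cdot\eta_n\,d\nu=-M\langle v,T(\theta_n/M)\partial\chi_n\rangle.\]
The measure $\sigma=|v|G\nu$ is finite by admissibility and charges no polar set. We obtain
\[\Big|\int v\cdot\eta_n\,d\nu\Big|\le\int e_n\,d\sigma+\sigma(|\theta_n|\ge M)+CM\|v\|\eps_n^{1/2}.\]
As $n\to\infty$ the left hand side tends to $2\pi|\sum t_jw_v(F_j)|$, and the first and third terms on the right tend to zero. By \eqref{E:uniform} and \eqref{E:tight}, the upper limit of the second term tends to zero as $M\to\infty$.
\end{proof}

\section{Density of locally exact and locally harmonic $1$-forms}\label{S:hodge}

We now prove (H) in the four cases listed in the introduction. The last of them involves the following conditions. Here $\Psi$ is a positive increasing function with $\Psi(2r)\le C\Psi(r)$, and $B=B(x,r)$ is any ball of small radius.
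\begin{enumerate}
\item[(VD)] $m(B(x,2r))\le Cm(B)$.
\item[(PI)] $\int_B(u-u_B)^2dm\le C\Psi(r)\,\Gamma(u)(B(x,Cr))$ for all $u\in\F$.
\item[(CAP)] There is $\varphi\in\C$ with $\one_B\le\varphi\le\one_{B(x,2r)}$ and $\E(\varphi)\le Cm(B)/\Psi(r)$.
\item[(LIN)] There are $r_n\to0$ and open covers $\mathcal U_n$ by sets of diameter at most $Cr_n$, such that each ball of radius $r_n$ lies in a member of $\mathcal U_n$ and no point lies in three members.
\end{enumerate}

\begin{theorem}\label{T:hodge}
In each of the following cases $\dim X\le1$ and $\HH_0=\HH$, so that \emph{(H)} holds.
\begin{enumerate}
\item[(a)] At most countably many points of $X$ are polar.
\item[(b)] $t\|P_t\|_{1\to\infty}\to0$ as $t\to0$, the H\"older continuous functions in $\F$ form a core, and there is $q$ with $m(B(x,r))\ge cr^q$ for all $x$ and $r\le1$.
\item[(c)] $\dim X\le1$ and $b(X)<\infty$.
\item[(d)] \emph{(VD)}, \emph{(PI)}, \emph{(CAP)} and \emph{(LIN)} hold.
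\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $F\in\CC$. By Lemma \ref{L:fibres}, almost every $y\in F(X)$ is the image of a polar point. So $F(X)$ has area zero, and Corollary \ref{C:null} applies.

(b) By Corollary \ref{C:null} it suffices to show that $F(X)$ has area zero when $F\in\CC$ is H\"older continuous, say with exponent $\gamma$. Otherwise some $y\in F(X)$ has the properties in Lemma \ref{L:fibres}. Then $s(r)=m(|F-y|<r)$ tends to zero with $r$, and $s(r)\ge cr^{q/\gamma}$ for small $r$. For $u=u_{y,r}$ and $t>0$ the spectral theorem and the Cauchy--Schwarz inequality give
\[\|u\|_2^2\le\langle P_tu,u\rangle_{L_2}+t\E(u)\le\|P_t\|_{1\to\infty}\,s(2r)\|u\|_2^2+t\E(u).\]
Fix $\eps>0$ and take $t=\eps s(2r)$. For small $r$ we have $\|P_t\|_{1\to\infty}s(2r)\le1/2$, and so
\[s(r)\le\|u\|_2^2\le2\eps\, s(2r)\sup_{\rho>0}\E(u_{y,\rho}).\]
Thus $s(r)/s(2r)\to0$, and $s(r)$ decays faster than any power of $r$. This is a contradiction.

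(c) Choose zero-free $F_1,\dots,F_N\in\CC$ whose classes form a basis of $\check H^1(X)$. Let $v\perp\HH_0$. The $F_j$ are admissible for $v$ and $w_v(F_j)=0$. Let $F_0$ be any function admissible for $v$, and put $L_n=\{|F_0|\ge1/n\}$. Since $\{F_0=0\}$ is compact and polar, $\cpct(X\setminus L_n)\to0$. The affine subspaces
\[A_n=\Big\{s\in\R^N:[F_0]=\sum_{j=1}^Ns_j[F_j]\text{ in }\check H^1(L_n)\Big\}\]
are nonempty by (T2) and decrease with $n$. Therefore they have a common point $s$. Proposition \ref{P:relations} gives $w_v(F_0)=\sum s_jw_v(F_j)=0$, and $v=0$ by Lemma \ref{L:formula}.

(d) Clearly (LIN) implies $\dim X\le1$. Fix a large $n$, write $r=r_n$, and take a maximal $r/2$-separated set $\{x_j\}$. Put $B_j=B(x_j,r)$, and write $i\sim j$ if $x_i$ and $x_j$ are at distance at most $2r$. By (VD), any fixed dilates of the $B_j$ have bounded overlap. Let $\varphi_j$ be given by (CAP) for $B(x_j,r/2)$ and put $\psi_j=\varphi_j/\sum_i\varphi_i$. The denominator is at least one, so $\{\psi_j\}\subset\C$ is a partition of unity with $\psi_j=0$ outside $B_j$ and $\E(\psi_j)\le Cm(B_j)/\Psi(r)$.

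Choose $U_j\in\mathcal U_n$ containing $B_j$, and a point $x_U$ in each $U\in\mathcal U_n$. For $g\in\C$ let $\bar g_U$ be the mean of $g$ over $B(x_U,r)$, and set
\[g_n=\sum_j\bar g_{U_j}\psi_j.\]
Then $g_n\to g$ uniformly. On $B_j$ we have $\partial g_n=\sum_{i\sim j}(\bar g_{U_i}-\bar g_{U_j})\partial\psi_i$. For $i\sim j$ both averaging balls lie in $B(x_j,Cr)$, so (VD) and (PI) give
\[|\bar g_{U_i}-\bar g_{U_j}|^2\le C\frac{\Psi(r)}{m(B_j)}\,\Gamma(g)(B(x_j,Cr)).\]
Summing over $j$ we find $\E(g_n)\le C\E(g)$. Consequently $\partial g_n\to\partial g$ weakly in $\HH$.

Given $f\in\C$, define $f_n$ in the same way. Each value of $f_n+ig_n$ is a convex combination of at most two of the finitely many numbers $\bar f_U+i\bar g_U$. So the image of $f_n+ig_n$ lies in finitely many segments, and $f_n\partial g_n\in\HH_0$ by Corollary \ref{C:null}. These forms converge weakly to $f\partial g$, which therefore belongs to $\HH_0$.
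\end{proof}

\begin{corollary}\label{C:ultra}
Suppose that $\int_0^1\|P_t\|_{1\to\infty}dt<\infty$, for example that $\|P_t\|_{1\to\infty}\le Ct^{-d_S/2}$ for $t\le1$ with $d_S<2$. Then $\F\subset C(X)$, $\inf_x\cpct(\{x\})>0$, $\dim X\le1$, and \emph{(H)} holds.
\end{corollary}

\begin{proof}
The resolvent $G_1=\int_0^\infty e^{-t}P_t\,dt$ is bounded from $L_1$ to $L_\infty$. For $u\in\F$ and $h\in L_2$ we get
\[\langle u,h\rangle_{L_2}^2=\E_1(u,G_1h)^2\le\E_1(u)\langle h,G_1h\rangle_{L_2}\le C\E_1(u)\|h\|_1^2.\]
Hence $\|u\|_\infty^2\le C\E_1(u)$. This gives the first two claims, and case (a) applies.
\end{proof}

\begin{remark}
Conditions (VD), (PI) and (CAP) follow from the usual two-sided sub-Gaussian heat kernel estimates, see \cite{GHL}, and so they hold on generalized Sierpinski carpets \cite{BB}. By \cite[Theorem 1.1]{BL}, (LIN) holds if $X$ is locally similar to a compact space $Y$ with $\dim Y\le1$. This means that small subsets of $X$, rescaled to unit size, embed into $Y$ with uniform bi-Lipschitz constants. For a topologically one-dimensional carpet in $[0,1]^k$ one can take for $Y$ the disjoint union of the finitely many configurations of its integer translates within $[0,2]^k$. So (H) holds on all these carpets, whatever their spectral dimension.
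\end{remark}

\section{Planar sets and carpets of positive area}\label{S:planar}

This section shows that (H) can fail on one-dimensional spaces. We first compute $\HH_{loc}^\perp$ for planar sets and then specialize to carpets.

Let $X\subset\R^2$ be compact and let $m$ be the restriction of area to $X$. Suppose that $\int_X|\nabla f|^2dx$, defined on restrictions of smooth functions, is closable and that its closure is as in Section \ref{S:setup}. Then $\HH=L_2(X,\R^2)$ and $\partial=\nabla$. Write $\nabla^\perp=(-\partial_2,\partial_1)$ and
\[W_X=\{\psi\in H^1(\R^2):\psi=0\text{ a.e.\ outside }X\}.\]

\begin{theorem}\label{T:planar}
We have $\HH=\imd\oplus\HH^1_{loc}\oplus\nabla^\perp W_X$. In particular, \emph{(H)} holds if and only if $W_X=\{0\}$.
\end{theorem}

\begin{proof}
By Lemma \ref{L:split} we must show that $\HH_{loc}^\perp=\nabla^\perp W_X$. Let $\psi\in W_X$, and let $\omega=\partial f_i$ on $X\cap O_i$, where finitely many open sets $O_i\subset\R^2$ cover $X$. Choose $\varphi_i\in C_c^\infty(O_i)$ with $\sum\varphi_i=1$ near $X$. The field $\nabla^\perp(\varphi_i\psi)$ is divergence free in $\R^2$ and vanishes a.e.\ outside $X\cap O_i$. So it is orthogonal in $\HH$ to the gradients of smooth functions, and hence to $\imd$. Therefore
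\[\langle\nabla^\perp\psi,\omega\rangle=\sum_i\langle\nabla^\perp(\varphi_i\psi),\partial f_i\rangle=0.\]

Conversely, let $v\perp\HH_{loc}$ and extend $v$ by zero. It is divergence free in $\R^2$, so $v=\nabla^\perp\psi$ with $\psi\in H^1_{loc}(\R^2)$ locally constant outside $X$. We normalize $\psi$ to vanish near infinity. For $y\notin X$ the angle form $\nabla^\perp\log|x-y|$ is locally exact on $X$. Hence
\[0=\int\nabla\psi(x)\cdot\nabla\log|x-y|\,dx=-2\pi\psi(y),\]
and $\psi\in W_X$.
\end{proof}

Consider also $\curl V=\partial_1V_2-\partial_2V_1$, defined on restrictions of smooth vector fields, as an operator from $\HH$ to $L_2(X)$. A function $\psi\in L_2(X)$ lies in the domain of its adjoint exactly when the extension of $\psi$ by zero has a distributional gradient in $L_2$. So this domain is $W_X$, and the curl is closable if and only if $W_X$ is dense in $L_2(X)$.

We turn to the carpets of \cite{MTW}. Let each $a_n$ be the reciprocal of an odd integer greater than one, and put $\delta_0=1$ and $\delta_n=a_1\cdots a_n$. The squares of the grid $\delta_{n-1}\mathbb Z^2$ are called \emph{$n$-cells}, and the concentric open squares of side $\delta_n$ are called \emph{$n$-holes}. Let $S_N$ be the unit square with all $n$-holes for $n\le N$ removed, and let $S_{\mathbf a}=\bigcap_NS_N$. This set is connected and nowhere dense, so it has topological dimension one.

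Assume $\mathbf a\in\ell^2$. Then area is Ahlfors $2$-regular on $S_{\mathbf a}$ and supports a $p$-Poincar\'e inequality for every $p>1$ \cite[Proposition 3.1 and Theorem 1.6]{MTW}. The Dirichlet integral is closable \cite[Section 2]{HT18}. By \cite{HaK} its closure satisfies (PI) with $\Psi(r)=r^2$, and its intrinsic metric is comparable to the Euclidean one. By \cite{Sturm} it has a continuous heat kernel with two-sided Gaussian bounds. So Assumption \ref{A:standing} holds, as do all standing hypotheses of \cite{HT} other than Assumption 4.1 there, and $\|P_t\|_{1\to\infty}\asymp1/t$ for $t\le1$. Put
\[\lambda_n=\frac1{\delta_{n-1}^2\log(1/a_n)}.\]

\begin{theorem}\label{T:carpet}
Let $\mathbf a\in\ell^2$ and $X=S_{\mathbf a}$.
\begin{enumerate}
\item[(i)] If $\sum\lambda_n=\infty$, then \emph{(H)} holds, and the adjoint of the curl has domain $\{0\}$.
\item[(ii)] If $\sum\lambda_n<\infty$, then $\HH_{loc}$ has infinite codimension in $\HH$, $\HH^1_{loc}$ has infinite codimension in $\HH^1(X)$, and the curl is closable.
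\end{enumerate}
\end{theorem}

In view of Theorem \ref{T:planar} and the description of the adjoint, this follows from the next two lemmas. On the $n$-cell with center $x_0$ we use the coordinates $z=x-x_0$ and $s=2|z|_\infty/\delta_{n-1}\in[0,1]$. The hole is $\{s<a_n\}$, and under normalized area $s$ has the distribution $2s\,ds$. Norms and integrals are taken over the unit square.

\begin{lemma}
If $\sum\lambda_n=\infty$, then $W_X=\{0\}$.
\end{lemma}

\begin{proof}
On each $n$-cell define
\[V_n=\frac z2\big(1-\max(s,a_n)^{-2}\big).\]
This field vanishes on the boundaries of the cells and is Lipschitz on $\R^2$. Outside the $n$-holes $\diverg V_n=1$, because $s^{-2}$ is homogeneous of degree $-2$ in $z$. From $|V_n|\le\delta_{n-1}/\max(s,a_n)$ and $\log(1/a_n)>1$ we get
\[\|V_n\|_\infty\le\delta_{n-1}/a_n,\qquad\|V_n\|_1\le2\delta_{n-1},\qquad\|V_n\|_2^2\le\delta_{n-1}^2(1+2\log(1/a_n))\le3/\lambda_n.\]
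For $k<n$ the first two bounds give
\[\lambda_k\Big|\int V_k\cdot V_n\,dx\Big|\le\frac{2\delta_{n-1}}{\delta_k\log(1/a_k)}\le2\cdot3^{-(n-1-k)}.\]
With $\Lambda_N=\sum_{n\le N}\lambda_n$ it follows that $\|\sum_{n\le N}\lambda_nV_n\|_2^2\le3\Lambda_N+6\Lambda_N=9\Lambda_N$.

Let $\psi\in W_X$. It vanishes a.e.\ on every hole, so $\int|\psi|\,dx=-\int\nabla|\psi|\cdot V_n\,dx$ for every $n$. Averaging these identities with the weights $\lambda_n/\Lambda_N$ gives
\[\int|\psi|\,dx\le3\Lambda_N^{-1/2}\|\nabla\psi\|_2,\]
and the right hand side tends to zero.
\end{proof}

\begin{lemma}
If $\sum\lambda_n<\infty$, then $W_X$ is dense in $L_2(X)$.
\end{lemma}

\begin{proof}
On each $n$-cell put $\chi_n=\log^+(s/a_n)/\log(1/a_n)$. This is a Lipschitz function with values in $[0,1]$, equal to $0$ on the $n$-holes and to $1$ on the boundaries of the $n$-cells. Integrating in $s$ gives
\[\|\nabla\chi_n\|_2^2=8\lambda_n,\qquad\|1-\chi_n\|_1\le\frac1{2\log(1/a_n)}\le\lambda_n.\]
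The minimum of finitely many $\chi_n$ has Dirichlet integral at most the sum of theirs. By weak compactness $\xi_N=\inf_{n>N}\chi_n$ therefore belongs to $H^1((0,1)^2)$. Moreover $\|1-\xi_N\|_1\le\sum_{n>N}\lambda_n\to0$. If $\varphi$ is smooth with compact support in the interior of $S_N$, then $\varphi\xi_N\in W_X$. The boundary of $S_N$ has area zero, so a function $h\in L_2(X)$ orthogonal to $W_X$ satisfies $h\xi_N=0$ a.e.\ for every $N$. Hence $h=0$.
\end{proof}

\begin{remark}
For a concrete counterexample choose the $a_n$ recursively with $\log(1/a_n)\ge2^n\delta_{n-1}^{-2}$. This carpet satisfies the hypotheses of Theorem \ref{T:hodge}(b) with $O(1/t)$ in place of $o(1/t)$. It also satisfies (VD), (PI), (CAP) and $\dim X=1$. So the bound $d_S<2$ in Corollary \ref{C:ultra} is optimal, and (LIN) cannot be weakened to $\dim X\le1$.
\end{remark}

\section{Harmonic $1$-forms and the first \v{C}ech cohomology}\label{S:cech}

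Here we compute $\dim\HH^1(X)$ under Assumption \ref{A:standing} alone. Dimensions take values in $\{0,1,\dots,\infty\}$. For closed $K\subset X$ put
\[b^*(K)=\sup\{b(L):L\subset K\text{ closed}\}.\]
If $\dim X\le1$, then $b^*(K)=b(K)$ by (T2). Define
\[\beta=\lim_{\eps\to0}\ \min\{b^*(K):K\subset X\text{ closed},\ \cpct(X\setminus K)<\eps\}.\]
The limit exists because the minimum increases as $\eps$ decreases.

\begin{theorem}\label{T:betti}
We have $\dim\HH^1(X)=\beta$. In particular, if $\dim X\le1$, then $\dim\HH^1(X)\le b(X)$.
\end{theorem}

The two inequalities are Lemmas \ref{L:upper} and \ref{L:lower} below.

\begin{lemma}\label{L:upper}
We have $\dim\HH^1(X)\le\beta$.
\end{lemma}

\begin{proof}
Suppose that $\beta=N<\infty$ and that $\HH^1(X)$ has a subspace $W$ of dimension $N+1$. Consider the functions $F$ that are admissible for every element of a basis of $W$, and hence for all $v\in W$. Each defines a linear functional $v\mapsto w_v(F)$ on $W$. By Lemma \ref{L:formula}, a form $v\in W$ annihilated by all these functionals is orthogonal to every $f\partial g$, so it is zero. Hence there are $F_0,\dots,F_N$ whose functionals are linearly independent.

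Choose closed sets $K_n$ with $\cpct(X\setminus K_n)<1/n$ and $b^*(K_n)\le N$. Remove from $K_n$ an open neighborhood, of capacity less than $1/n$, of the polar set $\bigcup_j\{F_j=0\}$. The remaining closed set $L_n$ has $b(L_n)\le N$. So there is a unit vector $t^n$ with $\sum t^n_j[F_j]=0$ in $\check H^1(L_n)$. Along a subsequence $t^n\to t\ne0$. Proposition \ref{P:relations} gives $\sum t_jw_v(F_j)=0$ for all $v\in W$, a contradiction.
\end{proof}

For the other inequality we need to understand functions whose derivative vanishes on an open set.

\begin{lemma}\label{L:flat}
Let $V\subset X$ be open and let $z\in\F$ satisfy $\partial z=0$ on $V$. For every $\eps>0$ there is a closed set $K$ with $\cpct(X\setminus K)<\eps$ such that the restriction of $z$ to $K\cap V$ is locally constant.
\end{lemma}

\begin{proof}
Let $\varphi\in\C$ have support in $V$. We claim that for every bounded Borel function $h$ on $\R$, the product $h(z)\varphi$ is a quasi-continuous element of $\F$ with
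\begin{equation}\label{E:mult}
\partial(h(z)\varphi)=h(z)\partial\varphi.
\end{equation}
For $h\in C^1_b(\R)$ this is the chain rule. The claim is stable under bounded pointwise limits $h_k\to h$, because $h_k(z)\varphi$ is then a Cauchy sequence in $\F$ by \eqref{E:mult} and converges pointwise. So it holds for all $h$.

The functions $\varphi$ are dense in $\F_V=\{u\in\F:u=0\text{ q.e.\ outside }V\}$, see \cite[Corollary 2.3.1]{FOT}. By \eqref{E:mult}, multiplication by $h(z)$ is a bounded operator on $\F_V$ that is symmetric for $\E_1$. It therefore commutes with the $1$-resolvent $G^V$ of $(\E,\F_V)$ on $L_2(V,m)$. Since $0\le G^V\le G_1$, Assumption \ref{A:standing} shows that $G^V$ has an integral kernel. Taking for $h$ the indicators of rational half-lines, we see that this kernel vanishes a.e.\ outside $\{(x,x'):z(x)=z(x')\}$.

Let $Q$ be the countable set of $c\in\R$ with $m(z=c)>0$, and let $A=V\cap\{z\notin Q\}$. By Fubini's theorem the kernel vanishes a.e.\ on $A\times A$, so $\langle\one_A,G^V\one_A\rangle_{L_2}=0$. As $G^V$ is nonnegative definite and injective, $m(A)=0$. Each function $\one_{\R\setminus Q}(z)\varphi$ is thus quasi-continuous and zero a.e., hence zero q.e. It follows that $A$ is polar.

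Take countably many functions $\varphi_i$ as above such that the sets $\{\varphi_i>0\}$ cover $V$. There is a closed set $K$, disjoint from $A$ and with $\cpct(X\setminus K)<\eps$, on which all the functions $\one_{\{c\}}(z)\varphi_i$, $c\in Q$, are continuous. The sets $K\cap V\cap\{z=c\}$ are then open in $K\cap V$ and cover it.
\end{proof}

\begin{lemma}\label{L:lower}
We have $\beta\le\dim\HH^1(X)$.
\end{lemma}

\begin{proof}
Let $\dim\HH^1(X)=N<\infty$ and $\eps>0$. Fix a countable uniformly dense set $\mathcal A\subset\CC$. For each tuple $(F_0,\dots,F_N)$ in $\mathcal A$ let $U=\{\min_j|F_j|>1/2\}$. The forms $\one_U\alpha_{F_j}$ belong to $\HH$, and $\imd$ has codimension $N$. So there are $t\in\R^{N+1}\setminus\{0\}$ and $u\in\F$ with
\[\partial u=\one_U\sum_jt_j\alpha_{F_j}.\]
Cover $U$ by countably many open sets $V\subset U$ on each of which every $\arg F_j$ has a branch that agrees with a function $\theta_{j,V}\in\C$. Then $z_V=u-\sum_jt_j\theta_{j,V}$ satisfies $\partial z_V=0$ on $V$. Altogether countably many functions $z_V$ occur. By Lemma \ref{L:flat} there is one closed set $K$ with $\cpct(X\setminus K)<\eps$ such that every $z_V$ is locally constant on $K\cap V$.

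Let $L\subset K$ be closed, and consider any $N+1$ continuous maps $L\to S^1$. By Tietze's theorem they are within $1/2$ on $L$ of functions $F_0,\dots,F_N\in\mathcal A$. These have the same classes in $\check H^1(L)$, and $L\subset U$. The class $\sum t_j[F_j]$ is represented by the cocycle
\[\sum_jt_j(\theta_{j,V}-\theta_{j,V'})=z_{V'}-z_V\quad\text{on }L\cap V\cap V',\]
which is the coboundary of a locally constant cochain. So the $N+1$ classes are linearly dependent, and $b(L)\le N$ by (T1). Hence $b^*(K)\le N$.
\end{proof}

\begin{remark}
The inequality $\dim\HH^1(X)\le b(X)$ can be strict. On the circle $\R/2\pi\mathbb Z$ take $dm=\sin^2(x/2)\,dx$ and $\E(u)=\int|u'|^2dm$. The origin is polar, and deleting a short arc around it shows that $\beta=0$.
\end{remark}

Such examples are excluded by the following condition.
\begin{enumerate}
\item[(L)] If $z\in\F$ and $\partial z=0$ on an open set $V$, then $z$ agrees q.e.\ on $V$ with a locally constant function.
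\end{enumerate}
It holds under (PI). It also holds if $\inf_x\cpct(\{x\})>0$, since then $K=X$ in Lemma \ref{L:flat} for small $\eps$. Under (L) the usual \v{C}ech--de Rham argument identifies the locally harmonic forms.

\begin{theorem}\label{T:iso}
Assume \emph{(L)}. Then the space of locally harmonic $1$-forms is canonically isomorphic to $\check H^1(X)$. If also $\dim X\le1$, then $\dim\HH^1(X)=b(X)$.
\end{theorem}

\begin{proof}
Let $\omega=\partial f_i$ on $U_i$. By (L), the differences $f_i-f_j$ agree q.e.\ on $U_i\cap U_j$ with a locally constant cocycle. Again by (L), its class in $\check H^1(X)$ depends only on $\omega$. This defines a linear map on the locally exact forms, which vanishes on $\imd$. It sends $\alpha_F$ to $[F]$ for zero-free $F$, so it is onto by (T1).

Suppose that the class of $\omega$ is zero. After refining the cover and adding constants, the $f_i$ are q.e.\ the restrictions of a single function $u\in L_2(X,m)$. With $T$ as in the proof of Proposition \ref{P:relations}, a partition of unity shows that the truncations $MT(u/M)$ belong to $\F$. They converge to $u$ in $L_2(X,m)$, and their derivatives $T'(u/M)\omega$ converge to $\omega$. So $u\in\F$ and $\omega=\partial u$. The kernel of the map is therefore $\imd$, and Lemma \ref{L:split} gives the isomorphism. In particular $b(X)\le\dim\HH^1(X)$, and Theorem \ref{T:betti} supplies the reverse inequality if $\dim X\le1$.
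\end{proof}

\section{Resistance forms}\label{S:resistance}

In this last section we drop the setting of Section \ref{S:setup}. We let $(\E,\F)$ be any resistance form on a set $X$, not necessarily local, with resistance metric $R$.

We use the following facts from \cite{Ki01,Ki12}. The space $\F$ contains the constants, separates points and is stable under $u\mapsto(0\vee u)\wedge1$. Its elements satisfy $|u(x)-u(x')|^2\le R(x,x')\E(u)$. For a finite set $V\subset X$, the trace $\E_V(u)=\min\{\E(u'):u'\in\F,\ u'|_V=u\}$ has the form
\[\E_V(u)=\sum_{x,x'\in V}c_{xx'}(u(x)-u(x'))^2,\qquad c_{xx'}\ge0.\]

\begin{theorem}\label{T:resistance}
Every compact subset of $(X,R)$ has topological dimension at most one. Consequently $\dim(X,R)\le1$ if $(X,R)$ is locally compact or $\sigma$-compact.
\end{theorem}

\begin{proof}
Let $K$ be a nonempty compact set of diameter $\Delta$, and let $F=f+ig$ with $f,g\in\F$. We show that $F(K)$ has area zero. Let $\eps>0$. Since points have zero capacity in the plane, there is $\phi\in C_c^\infty(B(0,\eps))$ with $\|\nabla\phi\|_2^2<\eps$ that equals one on some disc $B(0,\rho)$. Fix $o\in K$ and a finite set $V\subset K$, containing $o$, such that every point of $F(K)$ is at distance less than $\rho$ from $F(V)$. For $z,z'\in\mathbb C$ we have
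\[\int|\phi(z-y)-\phi(z'-y)|^2dy\le|z-z'|^2\|\nabla\phi\|_2^2.\]
Summing over pairs of points of $V$ gives
\[\int\E_V(\phi(F-y))\,dy\le\eps\big(\E_V(f)+\E_V(g)\big)\le\eps\big(\E(f)+\E(g)\big).\]
If $y\in F(K)$ and $|y-F(o)|\ge\eps$, then $\phi(F-y)$ vanishes at $o$ and equals one at some point of $V$. Hence $1\le\Delta\,\E_V(\phi(F-y))$. The area of $F(K)$ is therefore at most $\pi\eps^2+\Delta\eps(\E(f)+\E(g))$, and $\eps$ was arbitrary.

The restrictions to $K$ of the functions in $\F$ form a vector lattice that contains the constants and separates points. By the Stone--Weierstrass theorem they are dense in $C(K)$. Now (T3) gives $\dim K\le1$. The last statement follows from the locally finite and the countable sum theorems for the covering dimension \cite{Eng}.
\end{proof}

For local resistance forms the results of this paper combine to a Hodge theorem with no further hypotheses.

\begin{corollary}
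Let $(\E,\F)$ be a local resistance form such that $(X,R)$ is compact and connected, and let $m$ be any finite Radon measure with full support. Then $\dim X\le1$, and the locally exact $1$-forms are dense in $\HH$. Every class in $\check H^1(X)$ has a unique locally harmonic representative, these representatives are dense in $\HH^1(X)$, and $\dim\HH^1(X)=b(X)$.
\end{corollary}

\begin{proof}
The form is a strongly local regular Dirichlet form on $L_2(X,m)$, see \cite[Section 9]{Ki12}. Since $R$ is bounded, there is a spectral gap and $\|u\|_\infty^2\le C\E_1(u)$. Hence each $P_t$ maps $L_2$ boundedly into $L_\infty$ and has a kernel, and the capacities of points are bounded below. Theorems \ref{T:hodge}(a) and \ref{T:iso} apply.
\end{proof}

\end{document}
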